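# Estimation with a noncausal helper has no computable characterization

Claude

*Autonomous unpublished manuscript*

**Abstract.** A decoder estimates a signal corrupted by independent interference, aided by a cost-constrained helper who knows the interference. Chia, Soundararajan and Weissman gave a single-letter formula for the minimum distortion when this knowledge is causal, and left the noncausal case open. We show that no formula of that kind exists in the noncausal case. The minimum distortion is uncomputable, and no algorithm can even list lower bounds converging to it. This holds for memoryless channels with finite alphabets, even when the desired signal is a fair bit and the distortion is Hamming. We also give a small example in which hybrid coding is strictly suboptimal, and we find the exact minimum distortion in the Gaussian setting where the helper knows both the signal and the interference.

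## I. Introduction

Let $S_1$ (the desired signal) and $S_2$ (the interference) be independent memoryless sources. A helper observes $S_2^n$ and chooses an input $X^n$ under a cost constraint. A decoder observes the output of a memoryless channel $p(y|x,s_1,s_2)$ and estimates $S_1^n$. Chia, Soundararajan and Weissman [1] found the minimum distortion for a causal helper. For a noncausal helper they gave an upper bound based on hybrid coding [2], together with lower bounds for binary and Gaussian models.

The same difficulty appears in neighboring problems. Lossy state communication is solved for Gaussian channels [3] and for causal encoders [4]. Point-to-point coordination is solved for causal encoders, while hybrid coding gives an inner bound for noncausal ones [5]. The general noncausal versions are recorded as open in [6]. For the Gaussian model of [1] in which the helper knows only $S_2$, the lower bounds of [1], [7] were followed by a characterization due to Choudhuri and Mitra [8], so we do not revisit that model.

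Undecidability is known for channels with memory [9], where it has been used to exclude finite-letter formulas [10], and for network coding [11]. To our knowledge, it has not been shown for a memoryless problem with one encoder and one decoder. Our contributions are as follows.

1. The noncausal minimum distortion cannot be computed, even from below (Theorem 1). Hence neither hybrid coding nor any other single-letter formula with computable cardinality bounds characterizes it.
2. Hybrid coding already fails for an explicit channel whose interference takes 17 values (Proposition 1).
3. In the Gaussian model where the helper also knows $S_1$, we prove a converse that matches the known scheme for all parameters (Theorem 2). In [1] this was known in limiting cases, and up to a multiplicative gap for strong interference.

Theorem 1 is a reduction from the undecidability of subgroup tests, due to Bowen, Chapman, Lubotzky and Vidick [13], [14], which builds on [15]. We use that result as a black box.

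Section II gives definitions and Section III states the main result. Section IV studies the channels used in the reduction, and Section V carries it out. Section VI treats the Gaussian model. Two lemmas are proved in the appendices.

## II. Definitions

Logarithms are to base 2, $H_2$ is the binary entropy function, and TV is total variation distance.

### A. Estimation with a noncausal helper

An *instance* consists of finite alphabets and rational data $p(s_1)$, $p(s_2)$, $p(y|x,s_1,s_2)$, a cost $\rho$, a distortion $d$ and a budget $C$. A code consists of maps $S_2^n\mapsto X^n$ and $Y^n\mapsto\hat S_1^n$. As in [1], $D(C)$ is the infimum of the asymptotic expected distortions per symbol over code sequences whose expected cost per symbol is at most $C+o(1)$.

The hybrid coding formula is
$$D_{\rm hyb}(C)=\min \mathrm E\,d(S_1,\hat s_1(U,Y))\quad\text{subject to}\quad I(U;Y)\ge I(U;S_2),\quad \mathrm E\rho(X)\le C,$$
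where the minimum is over $p(u|s_2)$ and functions $x(u,s_2)$ and $\hat s_1(u,y)$.

### B. Subgroup tests

A *test* consists of a finite set $\mathcal A$, a finite set $\mathcal W$ of words in the free group on $\mathcal A$, and a rational function $f:2^{\mathcal W}\to[0,1]$. Assigning a permutation of $[1:k]$ to each generator defines an action $\sigma$, written $i\mapsto ig$. Its value is
$$\mathrm{val}(\sigma)=\frac1k\sum_{i=1}^k f(\{g\in\mathcal W: ig=i\}).$$
The *sofic value* $\mathrm{val}^*$ is the supremum over all finite actions. The tests of [13] take this form after averaging over their challenges.

**Fact ([13], [14]).** No algorithm, given a test and a rational $\epsilon>0$, computes $\mathrm{val}^*$ to within $\epsilon$.

Enumerating actions lists lower bounds with supremum $\mathrm{val}^*$. Therefore no algorithm lists upper bounds with infimum $\mathrm{val}^*$.

## III. Noncausal estimation with a helper

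**Theorem 1.** No algorithm, given an instance, lists rational numbers whose supremum is $D(C)$. In particular, no algorithm computes $D(C)$ to a requested accuracy. This remains true when $S_1\sim\mathrm{Bern}(1/2)$ and $d$ is the Hamming distortion.

By a *single-letter formula* we mean a minimum, over finitely many probability simplices, of a continuous function subject to finitely many non-strict inequalities between continuous functions. The simplices and the functions must be computable from the instance. Entropies and expectations are allowed, as are Markov constraints, since these can be written $I(\cdot\,;\cdot|\cdot)\le0$. The definition covers the causal formula of [1], the formula $D_{\rm hyb}$, and its $k$-letter version for any fixed $k$. It does not cover the broader notion in [12], which needs no cardinality bounds.

**Corollary 1.** No single-letter formula equals $D(C)$ for all instances.

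*Proof.* The minimum exceeds a rational $q$ if and only if, at every point of every simplex, the objective exceeds $q$ or some constraint is violated. These are open conditions on a compact set, so when they hold, a sufficiently fine grid verifies them. We can therefore list all rationals below the minimum, and Theorem 1 applies. ∎

The idea behind Theorem 1 is to build a channel on which the helper must pair up time instants, so that an idle slot at one instant carries the interference of the other. The pairs form a graph. We arrange that a good code exists only if this graph scores well on a given test.

## IV. Lane channels

### A. The model

Fix a finite set $\mathcal Z$ with a rational pmf $P$, positive integers $m$ and $\ell$, and a finite set $\Lambda$ of *lanes*. Each lane $\lambda$ has a function $\phi_\lambda:\mathcal Z\to\{0,1\}$ that is unbiased under $P$. The lane is *busy* if $\phi_\lambda(Z)=1$ and *idle* otherwise. The instance is as follows.

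- The interference is $S_2=(Z,B)$ with $Z\sim P$. Given $Z$, the collection $B$ holds an independent uniform $m$-bit word $B_\lambda$ for each busy lane.
- The input consists of $M\in\{0,1\}^\ell$ and an $m$-bit word $X_\lambda$ for each lane. Its cost is the Hamming weight of $M$.
- The output is $Y=(M,W,J,\tilde Y)$. Here $W_\lambda=X_\lambda$ on an idle lane, and $W_\lambda$ is a fresh uniform word on a busy lane.
- The index $J$ is a uniformly random lane together with a uniformly random bit position. If that lane is busy, then $\tilde Y=S_1\oplus B_J$. Otherwise $\tilde Y$ is a fresh fair bit.

The signal $S_1$ is a fair bit and $d$ is the Hamming distortion. For $0<C<\ell/2$, the component $M$ is a noiseless link of rate $R(C)=\ell H_2(C/\ell)$.

A block of length $n$ has $N=n|\Lambda|$ lanes. Put $T=(M^n,W^n)$. The pair $(J^n,\tilde Y^n)$ is independent of $(S_2^n,T)$, and $Y^n$ says nothing about $S_{1i}$ when the selected lane is idle. So the optimal decoder forms an estimate $\hat B(T)$ of a word for every lane, and outputs $\tilde Y_i$ plus the selected bit of $\hat B$. We use only decoders of this form. Their distortion is
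$$\frac14+e,\qquad e=\frac{1}{Nm}\,\mathrm E\,\#\{\text{wrong bits of }\hat B\text{ on busy lanes}\}.$$

### B. Achievable scheme

**Lemma 1.** Let $\mathcal C\subset\mathcal Z^k$ be nonempty. Suppose the $k|\Lambda|$ lanes can be split into fixed pairs so that, for every word in $\mathcal C$, each pair has one busy and one idle lane. Let $P'$ be the law of a uniform coordinate of a uniform word of $\mathcal C$. If
$$R(C)>H(P')-\tfrac1k\log|\mathcal C|,$$
then $D(C)\le\frac14+2\,\mathrm{TV}(P,P')$.

*Proof.* It suffices to take $n$ divisible by $k|\mathcal C|$. Let $\mathcal C_n$ consist of the concatenations that use each word of $\mathcal C$ equally often. It has $|\mathcal C|^{n/k}2^{-o(n)}$ elements, all in the type class $\mathcal T$ of $P'$.

We use Ahlswede's covering argument [16]. A random permutation of the coordinates of $\mathcal C_n$ covers a given point of $\mathcal T$ with probability $|\mathcal C_n|/|\mathcal T|$. By the union bound, some $2^{o(n)}|\mathcal T|/|\mathcal C_n|$ permuted copies cover $\mathcal T$. Each copy comes with a pairing $\pi$ of all $N$ lanes.

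The helper changes as few letters of $Z^n$ as possible to reach $\mathcal T$. In expectation it changes $n\,\mathrm{TV}(P,P')+o(n)$ letters. It uses the link to name a copy containing the changed sequence, and sends the word of each busy lane $\lambda$ as the input of lane $\pi\lambda$. The decoder sets $\hat B_\lambda=W_{\pi\lambda}$. A busy lane is decoded correctly unless it or its partner belongs to a changed letter. ∎

The decoder never learns which lane of a pair was busy, which saves rate on the link. Hybrid coding can miss this saving.

**Proposition 1.** Take one lane, $Z\sim\mathrm{Bern}(1/2)$, $\phi(Z)=Z$, $m=4$, $\ell=1$ and $C=1/8$. Then $D(C)=0.25$, whereas $D_{\rm hyb}(C)>0.258$.

*Proof.* Since $H_2(1/8)>1/2$, Lemma 1 with $\mathcal C=\{01,10\}$ gives $D(C)=1/4$.

Now take a feasible hybrid scheme with an optimal decoder. Its distortion is again $\frac14+e$, with $\hat B$ a function of $(U,M,W)$. Since $X$ is a function of $(U,S_2)$,
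$$I(S_2;U,Y)=I(S_2,X;Y)-I(U;Y)+I(U;S_2)\le H_2(1/8)+2.$$
As $H(S_2)=3$, we get $H(S_2|U,Y)>0.456$.

When the lane is idle, $S_2$ has only one possible value, so the lane input is determined by $U$. Guess "idle" exactly when $W$ equals that input. This guess errs with probability $1/32$. Fano's inequality, applied to $Z$ and to the four bits of $B$, gives
$$H(S_2|U,Y)\le H_2(1/32)+2H_2(2e)<0.201+2H_2(2e).$$
Thus $H_2(2e)>0.127>H_2(0.016)$, so $e>0.008$. ∎

### C. Converse results

We next show that, for large $m$, every good code behaves like a pairing. Assume $m\ge3$, and call a code *accurate* if $e\le3/m^2$. For a lane $\lambda$ of the block, put $u_\lambda(z^n)=+1$ if it is busy and $-1$ if it is idle.

**Lemma 2.** Fix $\mathcal Z$, $\ell$ and the lane functions. Every accurate code satisfies
$$I(Z^n;T)\le H(M^n)+NmH_2(3/m^2).\tag{1}$$
Moreover, let $k$ be odd, and let $Z^{(1)},\dots,Z^{(k)}$ be any random sequences such that each $(Z^{(j)},T)$ has the law of $(Z^n,T)$. Then
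$$\Big|\mathrm E\sum_\lambda\prod_{j=1}^k u_\lambda(Z^{(j)})\Big|\le c_k\,\frac nm,\tag{2}$$
where $c_k$ does not depend on $m$, $n$, $P$, the code, or the coupling.

The proof is in Appendix A.

To control which lanes are paired, we repeat lane functions. Let $\Gamma$ be a family of functions $\mathcal Z\to\{0,1\}$, divided into *colors* $c=0,1,2,\dots$ with two functions of each color. Given an integer $K\ge2$, let each function of color $c$ govern $K^c$ lanes. A *port* $p$ is a pair consisting of a time instant and a member of $\Gamma$. Write $u_p=\pm1$ for the common status of its lanes.

**Lemma 3.** Fix $\mathcal Z$, $\Gamma$, $\ell$ and $\delta>0$. There exist $K$ and $m_0$ such that the following holds for every $m\ge m_0$, every $P$ making the members of $\Gamma$ unbiased, and every accurate code. There is a random variable $V$ with
$$I(Z^n;V)\le H(M^n)+\delta n$$
that determines

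- a pairing $\pi$ of each port with another port of the same color, and
- all the sums $u_p+u_{\pi p}$.

The proof is in Appendix B.

## V. Proof of Theorem 1

### A. The channels associated with a test

Fix a test. Let $\Omega$ be a ball of positive radius in the free group, centered at the identity $\mathbf 1$ and containing $\mathcal W$. Put $\Omega_a=\{g\in\Omega: ag\in\Omega\}$ for $a\in\mathcal A$. Choose positive integers $r$ and $L$. A symbol $z\in\mathcal Z$ consists of

- a *label* $y_g\in\mathbb F_2^r$ for each $g\in\Omega$, and
- two *tag* bits $v,v'$ for each *end* $(a,j,\epsilon)\in\mathcal A\times[1:L]\times\{0,1\}$.

An end is *outgoing* if $\epsilon=0$ and *incoming* if $\epsilon=1$. The *view* of an outgoing end is $(y_{ag})_{g\in\Omega_a}$, and the view of an incoming end is $(y_g)_{g\in\Omega_a}$. Write the view as bits $b_1,\dots,b_h$, where $h=r|\Omega_a|$ is the same for every $a$. Each end contributes the following $h+3$ functions to $\Gamma$, with addition modulo 2:
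$$v+\epsilon,\qquad v'+\epsilon,\qquad v+v'+\epsilon,\qquad v+b_s+\epsilon\quad(1\le s\le h).\tag{3}$$
For each $(a,j)$, the outgoing and incoming versions of one expression form a color.

Put $\Phi=r+2|\mathcal A|L$. Let $\mathcal P$ be the set of pmfs under which every function in $\Gamma$ is unbiased, and $y_{\mathbf 1}$ and the outgoing tags are jointly uniform. This is a rational polytope, and $H(P)\ge\Phi$ on it.

For each $m$, compute a finite set $\mathcal P_m\subset\mathcal P$ of rational pmfs such that every $P'\in\mathcal P$ has some $P\in\mathcal P_m$ with
$$\mathrm{TV}(P,P')\le m^{-2},\qquad |H(P)-H(P')|\le 1/m.$$
Take $\ell=\log|\mathcal Z|+1$. For each $P\in\mathcal P_m$, compute a rational $C_P<\ell/2$ with
$$1/m<R(C_P)-H(P)+\Phi<2/m.\tag{4}$$
Each choice of $(r,L,K,m)$ and $P\in\mathcal P_m$ now specifies an instance. Call $P$ *admissible* if
$$D(C_P)\le\tfrac14+2m^{-2}.$$
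Finally, write $f(z)=f(\{g\in\mathcal W:y_g=y_{\mathbf 1}\})$.

### B. From actions to codes

**Claim 1.** For every $(r,L,K,m)$, some admissible $P$ satisfies
$$\mathrm E_Pf\ge\mathrm{val}^*-|\mathcal W|2^{-r}-m^{-2}.$$

*Proof.* Given an action $\sigma$ on $[1:k]$, define $\mathcal C\subset\mathcal Z^k$ as follows. Choose $x_1,\dots,x_k\in\mathbb F_2^r$ and all outgoing tags freely. Give letter $i$ the labels $y_{i,g}=x_{ig}$. Copy the tags of the outgoing end $(a,j,0)$ at letter $i$ to the incoming end $(a,j,1)$ at letter $ia$.

These two ends have the same tags and the same view. By (3), their ports of each color have opposite status, so their lanes can be paired as Lemma 1 requires. Also $\log|\mathcal C|=k\Phi$, and the marginal $P'$ lies in $\mathcal P$.

Two independent labels coincide with probability $2^{-r}$, so $\mathrm E_{P'}f\ge\mathrm{val}(\sigma)-|\mathcal W|2^{-r}$. By (4) and Lemma 1, the member of $\mathcal P_m$ approximating $P'$ is admissible. Since $\mathcal P_m$ is finite, taking the supremum over $\sigma$ proves the claim. ∎

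### C. From codes to actions

**Claim 2.** For every $r$ and $L$, there exist $K$ and $m$ such that every admissible $P$ satisfies
$$\mathrm E_Pf\le\mathrm{val}^*+2|\mathcal W|/r+O(1/L).$$
The implied constant depends only on the test and $r$.

*Proof.* Take $K$ and $m_0$ from Lemma 3 with $\delta=1/(2L)$, and let $m\ge\max(m_0,4L)$. If $P$ is admissible, then by (4) there is an accurate code with $H(M^n)\le n(H(P)-\Phi+2/m)$. Lemma 3 gives
$$H(Z^n|V)\ge n(\Phi-1/L).\tag{5}$$
Given $V$, we know the modulo-2 sum of the two function values in every pair of ports. If $u_p+u_{\pi p}\ne0$, we also know each value, and we call both ports *frozen*.

*Step 1: Most ends are matched as a whole.* Call an end in the block *regular* if none of its ports is frozen and all are paired with ports of a single other end. That other end is then regular too. Let $I_{a,j}$ be the number of irregular ends among the $2n$ ends of type $(a,j)$.

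Condition on $V$ and on the collection $\mathbf y$ of all labels in the block. The ends of type $(a,j)$ carry $4n$ tag bits. The pairs of the first two colors in (3) leave $2n$ *free bits*, one for each pair, and every tag equals a free bit plus a known constant.

Each irregular end $\alpha$ gives a further nontrivial linear equation in the free bits, because one of the following occurs.

- A port of $\alpha$ is frozen. Then $v_\alpha$, $v'_\alpha$ or $v_\alpha+v'_\alpha$ is known.
- The partner $\alpha'$ of $\alpha$ for some color $v+b_s$ differs from its partner for $v$. Then $v_\alpha+v_{\alpha'}$ is known, and it involves two different free bits.
- The partner $\alpha'$ for $v+v'$ differs from the partner for $v$ or from the partner for $v'$. Then $v_\alpha+v'_\alpha+v_{\alpha'}+v'_{\alpha'}$ is known, and its free bits do not all cancel.

Choose one such equation for each irregular end. Each involves at most four free bits, and each free bit occurs in at most $2(h+2)$ of them. Greedily, we find at least $I_{a,j}/(8(h+2))$ equations with disjoint supports, and these are independent. Hence
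$$H(Z^n|V)\le H(\mathbf y|V)+2|\mathcal A|Ln-\frac1{8(h+2)}\sum_{a,j}\mathrm E\,I_{a,j}.$$
Compare this with (5) and use $H(\mathbf y|V)\le nr|\Omega|$. We obtain
$$H(\mathbf y|V)\ge n(r-1/L),\qquad \sum_{a,j}\mathrm E\,I_{a,j}=O(n).\tag{6}$$
Fix $j$ with $\sum_a\mathrm E\,I_{a,j}=O(n/L)$, and from now on use only ends with this index.

*Step 2: The matched ends define an action.* Let $\alpha,\alpha'$ be matched regular ends, with directions $\epsilon,\epsilon'$, and put $t=1+\epsilon+\epsilon'$. Their ports have opposite status. The first three colors in (3) give
$$v_\alpha+v_{\alpha'}=t,\qquad v'_\alpha+v'_{\alpha'}=t,\qquad (v_\alpha+v'_\alpha)+(v_{\alpha'}+v'_{\alpha'})=t.$$
So $t=0$: one end is outgoing and the other is incoming. The remaining colors then show that their views are equal.

If the outgoing $a$-end at letter $i$ is regular and matched with an end at letter $i'$, set $ia=i'$. Extend each of these partial injections to a permutation of $[1:n]$. This gives an action $\sigma$ determined by $V$. Along a regular edge from $i$ to $ia$, equality of views says that
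$$y_{i,ag}=y_{ia,g}\qquad(g\in\Omega_a).\tag{7}$$

Call $i$ *exceptional* if the path from $i$ along some reduced word in $\Omega$ uses an irregular edge, in either direction. There are at most $|\Omega|\sum_aI_{a,j}$ exceptional letters, which is $O(n/L)$ in expectation. Put $x_i=y_{i,\mathbf 1}$. Applying (7) along each path gives
$$y_{i,g}=x_{ig}\qquad\text{for all }g\in\Omega\text{ and all nonexceptional }i.\tag{8}$$

*Step 3: The labels reveal the fixed points.* By (8), $\mathbf y$ is determined by $V$, $x^n$ and the labels of the exceptional letters. So (6) gives
$$H(x^n|V)\ge n(r-O(1/L)).$$
For $g\in\mathcal W$, let $F_g=\{i: ig\ne i,\ x_{ig}=x_i\}$. The equalities indexed by $F_g$ form disjoint paths and cycles of length at least two, so they eliminate at least $|F_g|/2$ labels. Describing $F_g$ takes at most $n$ bits. Thus
$$H(x^n|V)\le n+r\big(n-\tfrac12\mathrm E|F_g|\big),$$
and therefore $\mathrm E|F_g|\le2n/r+O(n/L)$.

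If $i$ is nonexceptional and lies in no $F_g$, then (8) gives $f(Z_i)=f(\{g\in\mathcal W:ig=i\})$. Averaging over $i$, we get
$$\mathrm E_Pf\le\mathrm E\,\mathrm{val}(\sigma)+2|\mathcal W|/r+O(1/L).$$
Since $\mathrm{val}(\sigma)\le\mathrm{val}^*$, the claim follows. ∎

### D. Completion of the proof

Suppose an algorithm lists rationals with supremum $D(C)$ for every lane channel. Given a test, enumerate all tuples $(r,L,K,m,t)$. For each tuple, run the algorithm for $t$ steps on every $P\in\mathcal P_m$. Discard $P$ if the algorithm lists a number larger than $\frac14+2m^{-2}$. Then output
$$\max_{P\text{ not discarded}}\mathrm E_Pf+|\mathcal W|2^{-r}+m^{-2}.$$

An admissible $P$ is never discarded, so by Claim 1 every output is at least $\mathrm{val}^*$. For large $t$, only admissible pmfs remain. Taking $r$ large and then $L$ large in Claim 2, whose proof gives $m\ge4L$, shows that the infimum of the outputs is $\mathrm{val}^*$. This contradicts the Fact in Section II-B and proves Theorem 1. ∎

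**Remark.** The quantity $e$ is an expected per-letter distortion between the state $S_2$ and its estimate $\hat B$. Theorem 1 therefore also holds for lossy state communication with a noncausal encoder, in which the decoder estimates the state itself.

## VI. When $S_1$ is also available at the helper

Now let $S_1\sim\mathcal N(0,P_1)$ and $S_2\sim\mathcal N(0,P_2)$ both be known noncausally to the helper. Let $Y=X+S_1+S_2+Z$, where $Z\sim\mathcal N(0,N_0)$ is independent noise. The distortion is squared error and $C>0$ is the power budget.

**Theorem 2.** Put $a=\sqrt{P_1}+\alpha\sqrt C$, $b=\sqrt{P_2}+\beta\sqrt C$ and $\tau=C(1-\alpha^2-\beta^2)$. Then
$$D(C)=\min_{\alpha^2+\beta^2\le1}\ \frac{P_1}{\left(1+\dfrac{a^2}{b^2+\tau+N_0}\right)\left(1+\dfrac{\tau}{N_0}\right)}.$$

That the right side is achievable is shown in [1, Section VI], following Huang and Narayanan [19]. Our converse uses the state masking argument of Merhav and Shamai [20]. Related covariance arguments appear in [21].

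*Proof of the converse.* The right side is continuous in $C$, so we may assume that the power is at most $C$. Normalize $\bar S_j=S_j^n/\sqrt{P_j}$, and use the inner product $\frac1n\mathrm E\langle\cdot,\cdot\rangle$. Decompose
$$X^n=\alpha\sqrt C\,\bar S_1+\beta\sqrt C\,\bar S_2+X',$$
where $X'$ is orthogonal to $\bar S_1$ and $\bar S_2$ and has power $\tau'\le\tau$. Then $Y^n=a\bar S_1+b\bar S_2+X'+Z^n$ is an orthogonal sum, so
$$I(S_1^n,S_2^n;Y^n)\le\frac n2\log\frac{a^2+b^2+\tau'+N_0}{N_0}.$$
The best multiple of $Y^n-a\bar S_1$ estimates $\bar S_2$ with mean square error $(\tau'+N_0)/(b^2+\tau'+N_0)$. The Gaussian rate-distortion bound therefore gives
$$I(S_2^n;Y^n|S_1^n)\ge\frac n2\log\frac{b^2+\tau'+N_0}{\tau'+N_0}.$$
Subtracting, a code with distortion $D$ satisfies
$$\frac n2\log\frac{P_1}{D}\le I(S_1^n;Y^n)\le\frac n2\log\left[\Big(1+\frac{a^2}{b^2+\tau'+N_0}\Big)\Big(1+\frac{\tau'}{N_0}\Big)\right].$$
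The last expression increases with $\tau'$, so we may replace $\tau'$ by $\tau$. ∎

## VII. Conclusion

With finite alphabets, a causal helper admits a single-letter formula and a noncausal helper does not. No computable family of converse bounds can be tight for all channels, so exact noncausal results must rely on special structure, as Theorem 2 does.

Our reduction uses large interference and input alphabets. It does not determine $D(C)$ for the binary additive model of [1], which remains open in general. It also leaves open whether the minimum Hamming distortion can be computed to within each fixed accuracy by an algorithm depending on that accuracy.

## Appendix A: Proof of Lemma 2

We omit the superscript $n$. Let $A$ and $G$ be the sets of busy and idle lanes, so that $\mathrm E|A|=\mathrm E|G|=N/2$. Put $\eta=NmH_2(3/m^2)$.

The pattern of bit errors on busy lanes has entropy at most $\eta$. Given this pattern and $Z$, the words $B$ and $\hat B_A$ determine each other. Hence
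$$H(B|\hat B_A,Z)\le\eta,\qquad H(\hat B_A|B,Z)\le\eta.\tag{9}$$
Since $H(T|Z,B)=Nm/2$, we have $I(Z,B;T)\le H(M)+Nm/2$. By (9), $I(B;T|Z)\ge Nm/2-\eta$. Subtracting proves (1).

For (2), write $x\simeq y$ if $|x-y|\le cn$, where $c$ depends only on $k$ and the fixed data. In particular $\eta\simeq0$ and $H(M)\simeq0$.

The pair $(M,W_G)$ is a function of $(Z,B)$. Given $Z$, the noise $W_A$ is uniform and independent of $(B,M,W_G)$. Thus $H(B|W_G,Z,M)=H(B|T,Z)\le\eta$. Together with (9) and $H(B|Z)=Nm/2$, these facts give
$$H(W_G|\hat B_A,Z,M)\simeq0,\qquad H(\hat B_A|W_G,Z,M)\simeq0,\tag{10}$$
$$H(W|Z,M)\simeq Nm,\qquad H(\hat B_A|Z,M)\simeq m\,\mathrm E|A|.\tag{11}$$

These relations involve only the law of $(Z,T)$. They therefore hold for each $Z^{(j)}$, with its busy set $A_j$ and idle set $G_j$. They remain true after conditioning on $Q=(M,Z^{(1)},\dots,Z^{(k)})$, because $H(Q)\simeq0$.

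No lane contributes more than $m$ bits of entropy. So (11) implies that, for every set $I$ of lanes determined by $Q$,
$$H(W_I|Q)\simeq m\,\mathrm E|I|,\qquad\text{and}\qquad H(\hat B_I|Q)\simeq m\,\mathrm E|I|\ \text{ if }I\subset A_1.\tag{12}$$

First consider unions. By (10) and (12),
$$m\,\mathrm E|{\cup_j}G_j|\simeq H(W_{\cup_jG_j}|Q)\le H(\hat B_{\cup_jA_j}|Q)+O(n)\le m\,\mathrm E|{\cup_j}A_j|+O(n).$$
Taking complements gives $\mathrm E|{\cap_j}G_j|\le\mathrm E|{\cap_j}A_j|+O(n/m)$.

For the reverse inequality, let $U=\hat B_{\cap_jA_j}$. By (10), $H(U|W_{G_j},Q)\simeq0$ for every $j$. For sets $I,I'$ determined by $Q$,
$$H(U|W_{I\cap I'},Q)\le H(U|W_I,Q)+H(U|W_{I'},Q)+I(W_I;W_{I'}|W_{I\cap I'},Q),$$
and the last term is $\simeq0$ by (12). Induction gives $H(U|W_{\cap_jG_j},Q)\simeq0$. Hence
$$m\,\mathrm E|{\cap_j}A_j|\simeq H(U|Q)\le m\,\mathrm E|{\cap_j}G_j|+O(n).$$

Thus $\mathrm E|{\cap_j}A_j|-\mathrm E|{\cap_j}G_j|=O(n/m)$. The argument did not use the parity of $k$, so this holds for every subfamily of the $k$ sequences. For odd $k$,
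$$2\prod_ju_\lambda(Z^{(j)})=\prod_j\big(2\cdot1_{\lambda\in A_j}-1\big)-\prod_j\big(2\cdot1_{\lambda\in G_j}-1\big).$$
Expanding both products and summing over $\lambda$ proves (2). ∎

## Appendix B: Proof of Lemma 3

There are $N'=n|\Gamma|$ ports. Let $w_p=K^{c}$ for a port $p$ of color $c$, so that $\sum_pw_p=N$. Fix $\kappa\in(0,1/5)$, to be chosen from $\delta$ and $|\Gamma|$ alone, and an integer $K>4\kappa^{-6}$. Below, $o(n)$ denotes $n$ times a quantity that tends to zero as $m\to\infty$, uniformly in $n$, $P$ and the code.

We reveal a weak Gaussian observation, a device used to control correlations in [17], [18]. Let $\theta_p=\kappa u_p+\zeta_p$, with independent standard Gaussian variables $\zeta_p$. Then
$$I(Z^n;\theta|T)\le\kappa^2N'.\tag{13}$$
Put $\xi_p=u_p-\mathrm E[u_p|T,\theta]$. For each value of $T$, regard the $\xi_p$ as vectors in $L^2$ of the conditional law. Their Gram matrix is $\Sigma_{pq}=\mathrm E[\xi_p\xi_q|T]$, and $\|\xi_p\|\le1$.

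*Step 1: A bound on the rows of $\Sigma$.* Fix $T$. Given a vector $\zeta$, draw $z$ from the posterior of $Z^n$ given $T$. Set $\theta=\kappa u(z)+\zeta$, and draw $z'$ from the posterior given $(T,\theta)$. Let $F_p(\zeta)\in[-1,1]$ be the mean of $u_p(z')$. If $\zeta$ is standard Gaussian, then $z'$ has the posterior law given $T$.

The likelihood of $\theta$ is proportional to $\exp(\kappa\langle\theta,u\rangle)$. So the derivative of $\mathrm E[u_p|T,\theta]$ with respect to $\theta_q$ is $\kappa\,\mathrm{Cov}(u_p,u_q|T,\theta)$. Gaussian integration by parts and Bessel's inequality give
$$\mathrm E_\zeta[F_p(\zeta)\zeta_q]=\kappa\Sigma_{pq},\qquad \sum_q\Sigma_{pq}^2\le\kappa^{-2}.\tag{14}$$

*Step 2: Odd moments cancel in each column.* We show that for every integer $s\ge0$ and every odd $k\ge3$,
$$\mathrm E\sum_q\Big|\sum_pw_p(1-\Sigma_{pp})^s\,\Sigma_{pq}^k\Big|=o(n).\tag{15}$$

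Given $\beta>0$, choose a bounded odd function $\chi$ with $\mathrm E\chi(\zeta_1)^2=1$ and $\mathrm E(\chi(\zeta_1)-\zeta_1)^2\le\beta^2$. For a set $S$ of ports, put
$$\hat F_p(S)=\mathrm E_\zeta\Big[F_p(\zeta)\prod_{q\in S}\chi(\zeta_q)\Big].$$
The products are orthonormal, so $\sum_S\hat F_p(S)^2\le1$.

Take $0\le t\le\|\chi\|_\infty^{-k}$ and signs $\epsilon_q$ depending on $T$. Draw $\zeta^{(1)},\dots,\zeta^{(k)}$ with joint density
$$\prod_q\Big(1+t\epsilon_q\prod_{j=1}^k\chi(\zeta_q^{(j)})\Big)$$
relative to independent standard Gaussians. Each $\zeta^{(j)}$ is standard Gaussian. Given these vectors, generate $k$ samples $z'$ independently as in Step 1.

Add $s$ further pairs $(z,z')$, generated as in Step 1 from fresh Gaussian vectors. For each pair, the mean of $u_p(z)u_p(z')$ given $T$ is $1-\Sigma_{pp}$. All $k+2s$ samples have the posterior law given $T$, so (2) yields
$$\Big|\mathrm E\sum_pw_p(1-\Sigma_{pp})^s\sum_St^{|S|}\Big(\prod_{q\in S}\epsilon_q\Big)\hat F_p(S)^k\Big|\le c_{k+2s}\frac nm.$$

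Subtract the same expression with $t=0$. The terms with $|S|\ge2$ contribute at most $t^2N$. Choose $\epsilon_q$ to make each term linear in $t$ nonnegative. For $t>0$, we obtain
$$\mathrm E\sum_q\Big|\sum_pw_p(1-\Sigma_{pp})^s\hat F_p(\{q\})^k\Big|\le\frac{2c_{k+2s}n}{tm}+tN.$$

For each $p$, the vectors $(\hat F_p(\{q\}))_q$ and $(\kappa\Sigma_{pq})_q$ have Euclidean norm at most 1. By (14) and Bessel's inequality, they are within distance $\beta$ of each other. Replacing the first by the second therefore changes the left side by at most $2k\beta N$. Letting $m\to\infty$, then $t\to0$, then $\beta\to0$ proves (15).

*Step 3: Pairing the ports.* Fix $T$ again. Call $q$ *heavy* if $\|\xi_q\|\ge\kappa$, and define the pseudometric
$$\Delta(p,q)=\min(\|\xi_p-\xi_q\|,\|\xi_p+\xi_q\|).$$
If $q$ is heavy and $\Delta(p,q)\le\kappa/2$, then $|\Sigma_{pq}|\ge\kappa^2/2$. By (14), fewer than $K$ ports $p$ have this property.

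Consider the radii $\tau=3^{-i}\kappa/2$ for $1\le i\le\lceil K/\kappa^2\rceil$. For a heavy $q$, the shells $\{p:\tau<\Delta(p,q)\le3\tau\}$ are disjoint, so fewer than $K$ of them are nonempty. We can therefore choose one radius $\tau$, depending on $T$, for which all but $\kappa^2N'$ heavy ports have an empty shell.

Let $\omega$ be a continuous function equal to 1 on $(-\infty,\tau^2]$ and to 0 on $[9\tau^2,\infty)$. On $[0,1]\times[\kappa^2,1]\times[-1,1]$, define
$$\Psi(x,y,z)=\omega(x+y-2z)-\omega(x+y+2z).$$
This function is odd in $z$ and vanishes for $|z|\le3\kappa^2/8$. So $\Psi/z^3$ is a continuous function of $(x,y,z^2)$, and can be approximated uniformly by polynomials in these variables.

By (14), an approximation error $\gamma$ contributes at most $\gamma\kappa^{-2}N$ to the sum below. By (15), each polynomial contributes $o(n)$. There are only finitely many possible radii, so
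$$\mathrm E\sum_{q\text{ heavy}}\Big|\sum_pw_p\Psi(\Sigma_{pp},\Sigma_{qq},\Sigma_{pq})\Big|=o(n).\tag{16}$$

For heavy $q$, put $\mathcal N_q^\pm=\{p:\|\xi_p\mp\xi_q\|\le\tau\}$. These two sets are disjoint. If the shell of $q$ is empty, the inner sum in (16) is the integer
$$\sum_{p\in\mathcal N_q^+}w_p-\sum_{p\in\mathcal N_q^-}w_p.$$
Call a heavy $q$ *good* if its shell is empty and this integer is zero. By (16), the expected number of heavy ports that are not good is at most $\kappa^2N'+o(n)$.

For good $q$, each of $\mathcal N_q^\pm$ has fewer than $K$ elements. Uniqueness of base-$K$ expansions shows that the two sets contain equally many ports of each color. Also, because the shells are empty, the triangle inequality shows that the sets $\mathcal N_q^+\cup\mathcal N_q^-$ for different good $q$ are equal or disjoint.

Within each such set, pair $\mathcal N_q^+$ with $\mathcal N_q^-$, preserving color. These pairs satisfy $\|\xi_p+\xi_{\pi p}\|\le2\tau\le\kappa$. Each color has an even number of ports left, and we pair them arbitrarily. None of these remaining ports is good. The resulting pairing $\pi$ is a function of $T$, and for large $m$,
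$$\mathrm E\sum_p(\xi_p+\xi_{\pi p})^2\le4\kappa^2N'+4(\kappa^2N'+o(n))\le9\kappa^2N'.\tag{17}$$

*Step 4: Revealing the sums.* Each sum $u_p+u_{\pi p}$ lies in $\{-2,0,2\}$. Estimate it by rounding its conditional mean given $(T,\theta)$ to the nearest of these values. An error requires $|\xi_p+\xi_{\pi p}|\ge1$. So by (17), the average error probability is at most $9\kappa^2$. By Fano's inequality, the conditional entropy of all the sums is at most $N'(H_2(9\kappa^2)+9\kappa^2)$.

Let $V$ consist of $T$, $\theta$ and these sums. By (1) and (13),
$$I(Z^n;V)\le H(M^n)+NmH_2(3/m^2)+n|\Gamma|\big(10\kappa^2+H_2(9\kappa^2)\big).$$
Choose $\kappa$ so that the last term is at most $\delta n/2$. This fixes $K$, and hence $N/n$. Since $mH_2(3/m^2)\to0$, we can then choose $m_0$ so that (17) holds and the middle term is at most $\delta n/2$. ∎
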